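\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\iocr}{\mathrm{iocr}}
\newcommand{\moncr}{\textnormal{mon-cr}}
\newcommand{\monocr}{\textnormal{mon-ocr}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Crossing numbers of monotone drawings of $K_n$\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Balko, Fulek and Kyn\v{c}l proved that if adjacent edges in an $x$-monotone drawing of $K_n$ cross an even number of times, then at least
$Z(n)=\frac14\lfloor\frac n2\rfloor\lfloor\frac{n-1}2\rfloor\lfloor\frac{n-2}2\rfloor\lfloor\frac{n-3}2\rfloor$
pairs of edges cross an odd number of times. We give a short proof of this theorem by summing one elementary inequality over all edges. The proof needs neither the inductive estimates on $k$-edges used in the earlier proofs nor the polynomial method behind the recent solution of Hill's conjecture. The case of equality gives the matching upper bound, and a brief additional argument removes the assumption on adjacent edges.
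\end{abstract}

%=====================================================================
\section{Introduction}

A \emph{drawing} of a graph places the vertices at distinct points of the plane and joins adjacent vertices by simple arcs, the \emph{edges}, which avoid all other vertices. We adopt the usual conventions: two edges meet in finitely many points, each of them a common endpoint or a proper \emph{crossing}, and no crossing lies on three edges. Two edges cross \emph{oddly} or \emph{evenly} according to the parity of the number of their crossings. A drawing is \emph{weakly semisimple} if every two adjacent edges cross evenly, \emph{semisimple} if they never cross, and \emph{simple} if no two edges have more than one point in common. It is \emph{$x$-monotone}, or just \emph{monotone}, if the vertices have distinct $x$-coordinates and no vertical line meets an edge twice.

Hill's conjecture~\cite{guy60,HH63} asserts that the least possible number of crossings in a drawing of $K_n$ is
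\[
Z(n)=\frac14\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor\left\lfloor\frac{n-2}2\right\rfloor\left\lfloor\frac{n-3}2\right\rfloor .
\]
Bla\v{z}ek and Koman~\cite{BK64} attained this value with \emph{$2$-page drawings}, whose vertices lie on the $x$-axis and whose edges may be taken to be semicircles. \'Abrego \emph{et al.}~\cite{2page} proved that no $2$-page drawing does better.

For a graph $G$, let $\moncr(G)$ be the least number of crossings in a monotone drawing of $G$. Let $\monocr_+(G)$ and $\monocr_\pm(G)$ be the least number of oddly crossing pairs of edges in a monotone drawing of $G$ that is semisimple and weakly semisimple, respectively. If two adjacent edges of a monotone drawing cross, we can exchange their portions between the common vertex and the crossing and then pull them apart at that crossing. This gives a monotone drawing with fewer crossings, so
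\begin{equation}\label{eq_chain}
\monocr_\pm(G)\le\monocr_+(G)\le\moncr(G).
\end{equation}

We give a new proof of the following theorem of Balko, Fulek and Kyn\v{c}l. The last equality was obtained independently by \'Abrego \emph{et al.}~\cite{more}.

\begin{theorem}[\cite{BFK}]\label{thm_main}
For every positive integer $n$,
\[
\monocr_\pm(K_n)=\monocr_+(K_n)=\moncr(K_n)=Z(n).
\]
\end{theorem}

We know of two earlier routes to Theorem~\ref{thm_main}. The first uses \emph{$k$-edges}, that is, edges with exactly $k$ vertices on one side, and originates in work on rectilinear drawings~\cite{AF05,LVWW04}. One classifies the drawings of $K_4$ to express the number of crossings by the numbers of $k$-edges. One then passes to twice cumulated sums of these numbers, and bounds each sum by an induction that deletes a vertex and tracks the so-called invariant edges~\cite{2page,more,BFK}. For simple drawings, the induction was later generalized and simplified~\cite{shellable,bishellable,MO18}. To handle the odd crossing numbers, the proof in~\cite{BFK} also analyzes semisimple drawings of $K_4$ and redraws weakly semisimple drawings.

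The second route is the polynomial method, by which OpenAI~\cite{openai} recently proved Hill's conjecture for all drawings; see the expositions by Balko~\cite{balko26} and Salazar~\cite{salazar26}. Balko's version covers oddly crossing pairs in semisimple drawings. Schaefer and \v{S}tefankovi\v{c}~\cite{SS26} extended the bound to oddly crossing pairs of independent edges in arbitrary drawings, which includes the lower bound in Theorem~\ref{thm_main}. These results are much more general than ours. Their proofs combine signed intersection numbers of cycles, interpolation lemmas, and dimension and divisibility arguments for polynomials in four variables.

Our proof is a direct double count. We assign each oddly crossing pair to an edge, and bound the number of pairs assigned to an edge by an expression whose sum over all edges does not depend on the drawing. This sum is $Z(n)$. The argument applies to weakly semisimple drawings as they are, and to both parities of $n$ at once. It uses no induction, no classification of drawings of $K_4$ and no linear algebra.

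Section~\ref{sec_proof} contains the whole proof of Theorem~\ref{thm_main}, including the upper bound, and relies on no outside result. In Section~\ref{sec_general} we extend the lower bound to all monotone drawings. The last section explains how the argument is related to $k$-edges.

%=====================================================================
\section{Monotone crossing numbers of $K_n$}\label{sec_proof}

Theorem~\ref{thm_main} is trivial for $n\le2$, so let $n\ge3$. Let $D$ be a monotone drawing of $K_n$ with vertices $v_1,\dots,v_n$ from left to right. We write $\iocr(D)$ for the number of pairs of independent edges that cross oddly in $D$. If $D$ is weakly semisimple, these are all the oddly crossing pairs.

Two edges of $D$ exchange their vertical order exactly at their crossings. This gives the following standard fact.

\begin{observation}\label{obs_parity}
Suppose that the projections of two edges to the $x$-axis intersect in an interval $I$ of positive length. Then the edges cross evenly if and only if the same edge is the higher one near both ends of $I$.
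\end{observation}

Let $e=v_iv_j$ be an edge, with $i<j$. We call $v_h$ an \emph{upper vertex} of $e$ if
\begin{enumerate}[(a)]
\item $h<i$ and the edge $v_hv_j$ passes above $v_i$, or
\item $i<h<j$ and $v_h$ lies above $e$, or
\item $j<h$ and the edge $v_iv_h$ passes above $v_j$.
\end{enumerate}
Let $a^+,b^+,c^+$ be the numbers of upper vertices of $e$ of these three types. Replacing ``above'' by ``below'', we define the \emph{lower vertices} of $e$ and the numbers $a^-,b^-,c^-$. We suppress the dependence on $e$ in the notation. The six numbers add up to $n-2$, and $b^++b^-=j-i-1$.

In a rectilinear drawing, the upper vertices of $e$ are just the vertices above the line through $e$. In a semisimple drawing, the upper and lower vertices form the two sides of $e$ considered in~\cite{2page,BFK}. Splitting each side into three parts allows us to count the crossings directly.

\begin{lemma}\label{lem_count}
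Every monotone drawing $D$ of $K_n$ satisfies
\[
\iocr(D)=\sum_e\left(a^+c^++a^-c^-+b^+b^-\right).
\]
\end{lemma}

\begin{proof}
Let $h<i<j<k$. The vertices $v_h,v_i,v_j,v_k$ span three pairs of independent edges. The edges $v_hv_i$ and $v_jv_k$ are disjoint. To the other two pairs we apply Observation~\ref{obs_parity}.

The edges $v_hv_k$ and $v_iv_j$ cross oddly if and only if one of $v_i,v_j$ lies above $v_hv_k$ and the other below. For a fixed edge $e=v_hv_k$, there are $b^+b^-$ such choices of $i$ and $j$.

The edges $v_hv_j$ and $v_iv_k$ cross oddly if and only if they pass above $v_i$ and $v_j$, respectively, or below $v_i$ and $v_j$, respectively. For a fixed edge $e=v_iv_j$, there are $a^+c^++a^-c^-$ such choices of $h$ and $k$.
\end{proof}

The next lemma is a form of an observation from~\cite{2page,BFK} on the edges at a vertex of the outer face. It is the only place where adjacent edges matter.

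\begin{lemma}\label{lem_ranks}
Let $D$ be a weakly semisimple monotone drawing of $K_n$, let $F$ be a real function on $\{0,\dots,n-2\}$, and let $S=\sum_{1\le i<j\le n}F(j-i-1)$. Then for each sign $\xi\in\{+,-\}$,
\[
\sum_eF(b^\xi+c^\xi)=\sum_eF(a^\xi+b^\xi)=S.
\]
\end{lemma}

\begin{proof}
By symmetry, let $\xi=+$. Fix $i$, and order the edges going to the right from $v_i$ by their height near $v_i$. Any two of them cross evenly. By Observation~\ref{obs_parity}, for distinct $h,j>i$, the edge $v_iv_h$ is higher than $v_iv_j$ in this order exactly when $v_h$ is an upper vertex of $v_iv_j$. So $b^++c^+$ counts the edges higher than $v_iv_j$. As $j$ runs from $i+1$ to $n$, this number takes each of the values $0,\dots,n-i-1$ once, and so does $j-i-1$. Hence the first sum equals $S$.

Similarly, fix $j$. Among the edges coming to $v_j$ from the left, exactly $a^++b^+$ are higher than $v_iv_j$ near $v_j$. As $i$ runs from $1$ to $j-1$, this number takes each of the values $0,\dots,j-2$ once, and so does $j-i-1$.
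\end{proof}

From now on we use the functions
\[
f(t)=\min(t,\,n-3-t)\qquad\text{and}\qquad F(x)=\sum_{t=0}^{x-1}f(t).
\]
In particular, $F(0)=0$. Since $f(t)=f(n-3-t)$, we have
\begin{equation}\label{eq_sym}
F(x)+F(n-2-x)=F(n-2)\qquad\text{for }0\le x\le n-2.
\end{equation}
Since $f(t+1)-f(t)\le1$, all nonnegative integers $a,b,c$ satisfy
\begin{equation}\label{eq_basic}
ac\ \ge\ \sum_{t=b}^{b+c-1}\bigl(f(t+a)-f(t)\bigr)=F(a+b+c)-F(a+b)-F(b+c)+F(b).
\end{equation}

\begin{theorem}\label{thm_lower}
Every weakly semisimple monotone drawing $D$ of $K_n$ satisfies $\iocr(D)\ge Z(n)$.
\end{theorem}

\begin{proof}
For each edge, apply~\eqref{eq_basic} to the triples $(a^+,b^+,c^+)$, $(a^-,b^-,c^-)$ and $(b^+,0,b^-)$:
\begin{equation}\label{eq_three}
\begin{aligned}
a^+c^+&\ge F(a^++b^++c^+)-F(a^++b^+)-F(b^++c^+)+F(b^+),\\
a^-c^-&\ge F(a^-+b^-+c^-)-F(a^-+b^-)-F(b^-+c^-)+F(b^-),\\
b^+b^-&\ge F(b^++b^-)-F(b^+)-F(b^-).
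\end{aligned}
\end{equation}
Add the three lines. The terms $F(b^+)$ and $F(b^-)$ cancel, and by~\eqref{eq_sym} the two terms $F(a^\xi+b^\xi+c^\xi)$ add up to $F(n-2)$. Thus
\begin{equation}\label{eq_edge}
a^+c^++a^-c^-+b^+b^-\ge F(n-2)+F(b^++b^-)-\sum_{\xi\in\{+,-\}}\bigl(F(a^\xi+b^\xi)+F(b^\xi+c^\xi)\bigr).
\end{equation}
Now sum over all edges, recalling that $b^++b^-=j-i-1$ for the edge $v_iv_j$. Lemmas~\ref{lem_count} and~\ref{lem_ranks} give
\begin{equation}\label{eq_total}
\iocr(D)\ge\binom n2F(n-2)+S-4S.
\end{equation}

The right-hand side depends only on $n$, and it remains to evaluate it. Let $p=\lfloor(n-3)/2\rfloor$ and $q=\lceil(n-3)/2\rceil$, so that $n=p+q+3$ and $Z(n)=pq(p+1)(q+1)/4$. For every integer $t$ we have $f(t)=t-\max(t-p,0)-\max(t-q,0)$. Hence
\[
F(n-2)=\binom{p+q+1}2-\binom{q+1}2-\binom{p+1}2=pq.
\]
Next, $S=\sum_{i<h<j}f(h-i-1)$. For an integer $r\ge0$, the sum $\sum_{i<h<j}\max(h-i-1-r,0)$ counts the $4$-tuples $(i,g,h,j)$ with $r<i+r<g<h<j\le n$, so it equals $\binom{n-r}4$. Using $24\binom{x+3}4=x^4+6x^3+11x^2+6x$, we get
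\[
S=\binom{p+q+3}4-\binom{q+3}4-\binom{p+3}4=\frac{pq}{24}\left(4p^2+6pq+4q^2+18p+18q+22\right).
\]
Since $8\binom n2=4p^2+8pq+4q^2+20p+20q+24$, the right-hand side of~\eqref{eq_total} is
\[
\binom n2pq-3S=\frac{pq}8\,(2pq+2p+2q+2)=Z(n).\qedhere
\]
\end{proof}

%---------------------------------------------------------------------
\subsection{Attaining the lower bound}

By~\eqref{eq_chain} and Theorem~\ref{thm_lower}, all we still need is a monotone drawing of $K_n$ with $Z(n)$ crossings. This is the classical construction of Bla\v{z}ek and Koman~\cite{BK64}. For completeness we verify it, by checking that it turns~\eqref{eq_three} into equalities.

Split the integers into consecutive blocks, alternately \emph{high} blocks of length $\lfloor n/2\rfloor$ and \emph{low} blocks of length $\lceil n/2\rceil$. Place $v_1,\dots,v_n$ on the $x$-axis. Draw $v_iv_j$ as a semicircle, above the axis if $i+j$ is high and below the axis if $i+j$ is low. For generic positions of the vertices no three edges share a crossing, and we obtain a simple monotone drawing $D$ with exactly $\iocr(D)$ crossings.

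Inequality~\eqref{eq_basic} is an equality if $ac=0$. It is also an equality if $a+b+c\le(n-1)/2$, because $f(t)=t$ for $t\le(n-3)/2$. Fix an edge $v_iv_j$ with $i<j$. Clearly $b^+b^-=0$, so the third line of~\eqref{eq_three} is an equality.

Label each vertex $v_h$ with $h<i$ by $h+j$, and each vertex $v_h$ with $h>j$ by $i+h$. Such a vertex is an upper vertex of $v_iv_j$ if and only if its label is high. The labels, together with $i+j$, form the interval $J=\{j+1,\dots,i+n\}$ of fewer than $n$ integers. Suppose that $a^+c^+>0$. There are two cases.
\begin{enumerate}[(i)]
\item The number $i+j$ is high. Then $b^+=0$, and $a^++c^++1$ is the number of high integers in $J$, which is at most $(n+1)/2$.
\item The number $i+j$ is low. As $J$ contains high integers on both sides of $i+j$, it contains the whole block of $i+j$. Hence $a^-+c^-+1\ge(n-1)/2$.
\end{enumerate}
In both cases $a^++b^++c^+\le(n-1)/2$, so the first line of~\eqref{eq_three} is always an equality. The same argument, with high and low exchanged, applies to the second line. Therefore equality holds in~\eqref{eq_total}, and $D$ has $Z(n)$ crossings. The proof of Theorem~\ref{thm_main} is complete.

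%=====================================================================
\section{General monotone drawings}\label{sec_general}

Balko, Fulek and Kyn\v{c}l~\cite{BFK} asked whether their theorem extends to drawings where adjacent edges may cross oddly. A positive answer follows from the result of Schaefer and \v{S}tefankovi\v{c}~\cite{SS26}. Our argument gives an elementary proof of it. The only change is that the linear orders in the proof of Lemma~\ref{lem_ranks} become tournaments. We use the classical fact that transitive tournaments maximize convex sums of degrees (compare Landau~\cite{landau53}), and we include its usual proof.

\begin{lemma}\label{lem_tournament}
Let $d_1,\dots,d_m$ be the indegrees in a tournament with $m\le n-1$ vertices, and let $H(x)=F(x)+F(m-1-x)$. Then $\sum_{s=1}^mH(d_s)\le2\sum_{x=0}^{m-1}F(x)$.
\end{lemma}

\begin{proof}
We have $f(x)-f(x-1)=\sgn(n-2-2x)$. So for $1\le x\le m-2$,
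\[
H(x+1)-2H(x)+H(x-1)=\sgn(n-2-2x)+\sgn(n-2m+2x)\ge0,
\]
because the two arguments of $\sgn$ add up to $2(n-1-m)\ge0$.

If two vertices have the same indegree $d$, reverse the arc between them. Their indegrees become $d-1$ and $d+1$. Thus $\sum_sH(d_s)$ does not decrease, while $\sum_sd_s^2$ increases. After finitely many reversals the indegrees are distinct, so they are $0,\dots,m-1$, and for these equality holds in the lemma.
\end{proof}

\begin{theorem}
Every monotone drawing $D$ of $K_n$ satisfies $\iocr(D)\ge Z(n)$.
\end{theorem}

\begin{proof}
Fix $i<n$. For distinct $h,j>i$, draw an arc from $h$ to $j$ if $v_h$ is an upper vertex of $v_iv_j$. For $h<j$, there is an arc from $h$ to $j$ exactly when $v_h$ lies above $v_iv_j$, and from $j$ to $h$ exactly when $v_h$ lies below $v_iv_j$. So we obtain a tournament with $n-i$ vertices. The indegree and the outdegree of $j$ are the numbers $b^++c^+$ and $b^-+c^-$ of the edge $v_iv_j$. Applying Lemma~\ref{lem_tournament} and summing over $i$, we get
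\[
\sum_e\bigl(F(b^++c^+)+F(b^-+c^-)\bigr)\le2S.
\]
Reflecting $D$ in a vertical line exchanges $a^\xi$ with $c^\xi$, so $\sum_e\bigl(F(a^++b^+)+F(a^-+b^-)\bigr)\le2S$ as well. Lemma~\ref{lem_count} and inequality~\eqref{eq_edge} hold for all monotone drawings. Hence we again obtain~\eqref{eq_total}, whose right-hand side is $Z(n)$.
\end{proof}

%=====================================================================
\section{Concluding remarks}

The inductive estimate at the center of the proofs in~\cite{2page,more,BFK} follows from the same double count with a different function. Let $D$ be a weakly semisimple monotone drawing of $K_n$, let $0\le k<n/2-1$, and replace $F$ by $F_k(x)=\max(x-(n-3-k),0)$. This function is convex and vanishes at $0$, so the three right-hand sides in~\eqref{eq_three} become nonnegative. Summing them over all edges and using Lemma~\ref{lem_ranks} yields
\[
\sum_e\bigl(F_k(a^++b^++c^+)+F_k(a^-+b^-+c^-)\bigr)\ge3\sum_{i<j}F_k(j-i-1)=3\binom{k+3}3.
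\]
An edge with $s$ vertices on its smaller side contributes $\max(k+1-s,0)$ to the left-hand side. So this is the bound $E_{{\le}{\le}k}(D)\ge3\binom{k+3}3$ of those papers. Lemma~\ref{lem_count} and the symmetry~\eqref{eq_sym} are what allow us to bypass these estimates, together with the identity that converts them to crossings.

Both Lemma~\ref{lem_count} and Lemma~\ref{lem_ranks} depend on the left-to-right order of the vertices. We do not know whether a similar count can replace the polynomial method for drawings that are not monotone.

%=====================================================================
\end{document}
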